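\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Mbar}{\overline{M}_{0,n}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Extremality of $\sL_2$ conformal blocks divisors by second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alexeev, Gibney, and Swinarski that locates the $\sL_2$ conformal blocks divisors with weights $(1,\ldots,1)$ in the symmetric nef cone of $\Mbar$.
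\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar$ be the moduli space of stable $n$-pointed rational curves over $\mathbb{C}$. A semiample divisor on $\Mbar$ gives a morphism to a projective variety, and the position of the divisor in the nef cone tells us how much the morphism contracts. Divisors on extremal rays contract the most. Conformal blocks are a rich source of examples, since Fakhruddin \cite{Fakh} showed that in genus zero their determinants are base point free.

Fix $g\ge 2$ and put $n=2g+2$. For $1\le \ell\le g$, let
\[
\D_\ell=c_1\bigl(\V(\sL_2,\ell,(1,\ldots,1))\bigr)
\]
be the conformal blocks divisor for $\sL_2$ at level $\ell$ with all $n$ weights equal to one. It is $S_n$-invariant, so we may view it on $\Mbar/S_n$. Alexeev, Gibney, and Swinarski proved the following.

\begin{theorem}[{\cite[Thm.~6.1]{AGS}}]\label{main}\leavevmode
\begin{enumerate}
\item For $1\le\ell\le g$, the divisor $\D_\ell$ is on the boundary of $\Nef(\Mbar/S_n)$, and its morphism is a birational contraction of $\Mbar/S_n$.
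\item For $\ell\in\{1,2,g-1,g\}$, it spans an extremal ray of $\Nef(\Mbar/S_n)$.
\end{enumerate}
\end{theorem}

The proof in \cite{AGS} has two laborious parts. First, intersection numbers with F-curves are found from a series of rank lemmas and a case-by-case computation of degrees on $\overline{M}_{0,4}$. Second, three families of F-curves are shown to be linearly independent, each by a separate argument with its intersection matrix.

We replace both parts with one observation. A symmetric divisor is given by a function on $\{0,\ldots,n\}$, and its intersection numbers are read off from the second difference of that function. For $\D_\ell$ the second difference is a double commutator of two $(\ell+1)\times(\ell+1)$ matrices, which we evaluate in Lemma \ref{commutator}. This replaces the first part. A telescoping sum, Lemma \ref{differences}(2), replaces the second. We use no result of \cite{AGS}. From the theory of conformal blocks we take only the three general facts stated in Section \ref{CB}, all of which the original proof uses as well. We also recover the intersection formula and the basis theorem of \cite{AGS}, and the classes of the four extremal divisors.

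There is other work on these divisors. The rays of $\D_1$ and $\D_g$ are also spanned by level one divisors for $\sL_n$ (see \cite{FedCyclic,Gian}), whose extremality is proved in \cite{AGSS}, again by exhibiting independent families of curves. The use of the curves $F_{1,1,i}$ as coordinates comes from \cite{AGSS}. A closed formula for $\sL_2$ degrees on $\overline{M}_{0,4}$, due to B.~Alexeev, is recorded in \cite{Swin}; it shortens the first part of the original proof but does not affect the second. The morphisms given by all the $\D_\ell$ are described in \cite{GJMS}. Our way of encoding divisors by functions is Fedorchuk's \cite[\S3]{FedSemi}, and Lemma \ref{big} is due to Keel and McKernan \cite{KM}. We have not found the commutator computation, or the deduction of extremality given below, in the literature.

\smallskip
\textit{Outline of paper:} Section \ref{M} treats symmetric divisors and F-curves, and Section \ref{CB} writes $\D_\ell$ in terms of walks on a path. The intersection numbers are computed in Section \ref{intersections}. Section \ref{classes}, which is not needed for Theorem \ref{main}, lists four divisor classes. The theorem is proved in Section \ref{position}.

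\section{Divisors and curves on $\Mbar$}\label{M}

\subsection{Divisor classes}
The standard facts in this subsection can be found in \cite{Keel,KM}; see also \cite[\S\S2--3]{FedSemi}. Let $N$ be the $S_n$-invariant part of $\Pic(\Mbar)\otimes\R$. Pullback along the finite quotient map identifies $N^1(\Mbar/S_n)_\R$ with $N$. A class on the quotient is nef, big, or semiample exactly when its pullback is, so we work in $N$.

The boundary divisors $\delta_J=\delta_{J^c}$, for $J\subset\{1,\ldots,n\}$ with $2\le |J|\le n-2$, generate $\Pic(\Mbar)$. Let $B_k$ be the sum of the distinct $\delta_J$ with $|J|=k$. By averaging, $B_2,\ldots,B_{g+1}$ span $N$. Let $\Psi=\sum_j\psi_j$ be the sum of the cotangent classes.

\begin{definition}
A \emph{profile} is a function $f\colon\{0,\ldots,n\}\to\R$ with $f(0)=0$ and $f(k)=f(n-k)$. Its divisor is
\[
D(f)=f(1)\Psi-\sum_{k=2}^{g+1}f(k)B_k .
\]
We write $f'(k)=f(k+1)-f(k)$ and $f''(k)=f'(k+1)-f'(k)$.
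\end{definition}

Since the $B_k$ span $N$, every class in $N$ is $D(f)$ for some profile with $f(1)=0$.

A partition of the marked points into four nonempty cells determines an F-curve $F$, a rational curve in $\Mbar$. The number $\delta_J\cdot F$ is $1$ if $J$ is a union of two cells, $-1$ if $J$ or $J^c$ is a cell, and $0$ otherwise. The number $\psi_j\cdot F$ is $1$ if $\{j\}$ is a cell, and $0$ otherwise. For positive integers with $a+b+c<n$, let $F_{a,b,c}$ be an F-curve with cells of sizes $a$, $b$, $c$, and $n-a-b-c$. Then
\begin{equation}\label{F}
\begin{split}
D(f)\cdot F_{a,b,c}={}&f(a)+f(b)+f(c)+f(a+b+c)\\
&-f(a+b)-f(a+c)-f(b+c).
\end{split}
\end{equation}

\subsection{Two lemmas on symmetric divisors}
For $D\in N$, put $t_0(D)=0$ and
\[
t_i(D)=D\cdot F_{1,1,i}\qquad(1\le i\le 2g-1).
\]
The fourth cell of $F_{1,1,i}$ has size $2g-i$, so $t_i=t_{2g-i}$ for $1\le i\le 2g-1$.

\begin{lemma}\label{differences}
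Let $D=D(f)$ and $t_i=t_i(D)$.
\begin{enumerate}
\item $t_i=f''(i)-f''(0)$ for $0\le i\le 2g-1$.
\item $D\cdot F_{1,b,c}=(t_c+\cdots+t_{c+b-1})-(t_0+\cdots+t_{b-1})$ for $b+c\le 2g$.
\item The numbers $t_1,\ldots,t_g$ determine $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=1$, formula \eqref{F} reads
\begin{equation}\label{F1}
D\cdot F_{1,b,c}=f'(b+c)-f'(c)-f'(b)+f'(0).
\end{equation}
The right side equals $\sum_{j=0}^{b-1}\bigl(f''(c+j)-f''(j)\bigr)$. The case $b=1$ is (1), and substituting (1) in the sum gives (2).

For (3), suppose that $t_1=\cdots=t_g=0$, and choose $f$ with $f(1)=0$. By symmetry all the $t_i$ vanish, so (1) gives $f(k)=\binom{k}{2}f''(0)$ for $k\le n-1$. As $f(n-1)=f(1)=0$, we get $f=0$.
\end{proof}

The next lemma is from \cite{KM}. We include a proof, which is their argument with the test curves of \cite[Lemma 4.8]{KM} replaced by sums of F-curves.

\begin{lemma}\label{big}
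A nonzero nef class $D\in N$ is big.
\end{lemma}

\begin{proof}
Write $D=D(f)$ with $f(1)=0$, and put $c_k=-f(k)$, so that $D=\sum_{k=2}^{g+1} c_kB_k$. For $2\le k\le n-2$, summing \eqref{F1} gives
\[
0\le\sum_{b=1}^{k-1}D\cdot F_{1,b,k-b}=(k-1)f'(k)-2f(k)=(k+1)c_k-(k-1)c_{k+1}.
\]
So the sequence $c_k/\binom{k}{2}$, for $2\le k\le n-1$, is nonincreasing, and it ends with $c_{n-1}=0$. If $c_{n-2}=c_2$ were zero, the whole sequence would vanish. Hence $c_k>0$ for $2\le k\le n-2$. An ample class $H\in N$ is a linear combination of the $B_k$, so $D-\epsilon H$ is effective for small $\epsilon>0$.
\end{proof}

\section{Conformal blocks}\label{CB}

\subsection{General facts}
Fix a level $\ell\ge1$. The $\sL_2$ weights of level $\ell$ are the elements of $P=\{0,\ldots,\ell\}$. For $\vec\lambda\in P^m$ with $m\ge3$, Tsuchiya, Ueno, and Yamada \cite{TUY} construct a vector bundle $\V(\sL_2,\ell,\vec\lambda)$ on $\overline{M}_{0,m}$. Its rank $r(\vec\lambda)$ does not depend on the order of the weights. We use three facts.

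\smallskip
\noindent\textbf{Global generation} \cite[Lemma 2.5]{Fakh}. The bundle is globally generated. In particular, $\D_\ell$ is base point free and nef.

\smallskip
\noindent\textbf{Factorization and fusion} \cite{TUY,Beauville}. For tuples $\vec\alpha$ and $\vec\beta$ of length at least two,
\[
r(\vec\alpha,\vec\beta)=\sum_{\nu\in P}r(\vec\alpha,\nu)\,r(\vec\beta,\nu).
\]
For $\mu,\nu\in P$, the rank $r(1,\mu,\nu)$ is $1$ if $|\mu-\nu|=1$, and $0$ otherwise.

\smallskip
\noindent\textbf{Fakhruddin's formula} \cite[\S3]{Fakh}, in the form given in \cite[\S6]{Mukh} and \cite[Thm.~3]{MOP}. Put $q(\mu)=\mu(\mu+2)$. Then
\begin{multline}\label{chern}
4(\ell+2)\,c_1\bigl(\V(\sL_2,\ell,\vec\lambda)\bigr)\\
=r(\vec\lambda)\sum_{j}q(\lambda_j)\psi_j-\sum_{\delta_J}\Bigl(\sum_{\mu\in P}q(\mu)\,r(\vec\lambda_J,\mu)\,r(\vec\lambda_{J^c},\mu)\Bigr)\delta_J,
\end{multline}
where $\vec\lambda_J=(\lambda_j)_{j\in J}$ and each boundary divisor appears once.

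\subsection{A profile for $\D_\ell$}
View $P$ as the path $0-1-\cdots-\ell$. Give $\R^P$ the standard basis $e_\mu$ and the standard inner product. Let $A$ be the adjacency matrix of the path, and let $Q$ be the diagonal matrix with entries $q(\mu)$. Both are symmetric. Put
\[
w_k=A^ke_0,
\]
so that the coordinate $w_k(\mu)$ counts the walks of $k$ steps in $P$ from $0$ to $\mu$.

The fusion rule says that $r(1,\mu,\nu)=A_{\mu\nu}$. Write $1^k$ for a string of $k$ ones. Then $r(1^2,\mu)=w_2(\mu)$, and factorization along $1^k\,|\,(1,\mu)$ gives by induction $r(1^k,\mu)=w_k(\mu)$ for all $k\ge2$. Formula \eqref{chern} now says that
\begin{equation}\label{profile}
\D_\ell=D(f_\ell),\qquad\text{where}\quad f_\ell(k)=\frac{\langle w_k,\,Qw_{n-k}\rangle}{4(\ell+2)}.
\end{equation}
Here $f_\ell(0)=0$ because $q(0)=0$. The coefficient of $\Psi$ is correct because $\langle w_1,Qw_{n-1}\rangle=q(1)w_{n-1}(1)=q(1)\,r(1^n)$.

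\section{Intersecting the divisors $\D_\ell$ with F-curves}\label{intersections}

Let $E$ be the matrix with entry $1$ in position $(\ell,\ell)$ and zeros elsewhere.

\begin{lemma}\label{commutator}
$A^2Q-2AQA+QA^2=2A^2-8I+4(\ell+2)E$.
\end{lemma}

\begin{proof}
The $(\mu,\nu)$ entry of $A^2Q-2AQA+QA^2-2A^2$ is the sum of
\[
q(\mu)-2q(\rho)+q(\nu)-2
\]
over all walks $\mu\to\rho\to\nu$ in $P$. A walk that takes two steps in the same direction contributes $0$, since $q$ is a monic quadratic. So the matrix is diagonal. The walk $\mu\to\mu-1\to\mu$ contributes $4\mu$, and the walk $\mu\to\mu+1\to\mu$ contributes $-4(\mu+2)$, for a total of $-8$. At $\mu=0$ the first walk is missing, which changes nothing. At $\mu=\ell$ the second is missing, which adds $4(\ell+2)$.
\end{proof}

The following is the formula of \cite[Thm.~4.2]{AGS}.

\begin{theorem}\label{intersect}
For $1\le i\le 2g-1$, one has $\D_\ell\cdot F_{1,1,i}=w_i(\ell)\,w_{2g-i}(\ell)$.
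\end{theorem}

\begin{proof}
For $0\le i\le 2g-1$, formula \eqref{profile} and Lemma \ref{commutator} give
\begin{align*}
4(\ell+2)f_\ell''(i)&=\langle w_i,\,(A^2Q-2AQA+QA^2)\,w_{2g-i}\rangle\\
&=\langle e_0,\,A^{2g}(2A^2-8I)\,e_0\rangle+4(\ell+2)\,w_i(\ell)\,w_{2g-i}(\ell).
\end{align*}
The first term does not depend on $i$, and the second vanishes at $i=0$. Now apply Lemma \ref{differences}(1).
\end{proof}

\begin{example}
For $\ell=3$ and $k=3,5,7,9,11$, the numbers $w_k(3)$ are $1,3,8,21,55$. So for $n=16$ the vector $(t_1,\ldots,t_7)$ of $\D_3$ is $(0,0,55,0,63,0,64)$, in agreement with the table in \cite[\S4]{AGS}.
\end{example}

For $1\le\ell\le g$, put $T_\ell=\{\,i:\ell\le i\le g,\ i\equiv\ell\bmod 2\,\}$.

\begin{corollary}\label{pattern}
Let $1\le i,\ell\le g$.
\begin{enumerate}
\item $t_i(\D_\ell)$ is positive if $i\in T_\ell$, and zero otherwise.
\item $t_i(\D_1)=1$ for all $i\in T_1$, and $t_i(\D_2)=2^{g-2}$ for all $i\in T_2$.
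\end{enumerate}
\end{corollary}

\begin{proof}
A walk of $k$ steps from $0$ to $\ell$ exists exactly when $k\ge\ell$ and $k\equiv\ell\bmod2$. As $2g-i\ge i$ and $2g-i\equiv i\bmod 2$, this gives (1).

For $\ell=1$ there is just one walk of each length. For $\ell=2$, a walk from $0$ is at $1$ at odd times and may be at either $0$ or $2$ at positive even times. So $w_{2j}(2)=2^{j-1}$ for $j\ge1$, and $t_{2j}(\D_2)=2^{j-1}2^{g-j-1}$.
\end{proof}

\begin{corollary}
The divisors $\D_1,\ldots,\D_g$ form a basis of $N$.
\end{corollary}

\begin{proof}
The matrix $\bigl(t_i(\D_\ell)\bigr)_{1\le i,\ell\le g}$ is triangular with positive diagonal, and $\dim N\le g$.
\end{proof}

\section{Classes of the four extremal divisors}\label{classes}

\begin{proposition}
With all sums taken over $2\le k\le g+1$,
\begin{align*}
\D_1&=\tfrac14\Bigl(\Psi-\sum_{k\text{ odd}}B_k\Bigr),\\
\D_2&=2^{g-4}\Bigl(3\Psi-3\sum_{k\text{ odd}}B_k-4\sum_{k\text{ even}}B_k\Bigr),\\
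\D_{g-1}&=(g-1)\Bigl(\sum_k\min(k,g)B_k-\Psi\Bigr),\\
\D_g&=\tfrac12\Bigl(\sum_k kB_k-\Psi\Bigr).
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{differences}(3) it suffices to compare $t_1,\ldots,t_g$. For each right side, read off the profile and apply Lemma \ref{differences}(1). The nonzero values are, respectively: $1$ on $T_1$; $2^{g-2}$ on $T_2$; $g-1$ at $i=g-1$; and $1$ at $i=g$.

These agree with Corollary \ref{pattern} and Theorem \ref{intersect}, because $w_\ell(\ell)=1$ and $w_{\ell+2}(\ell)=\ell$. For the last equality, note that such a walk has exactly one downward step, which can start at any of $1,\ldots,\ell$.
\end{proof}

These classes are the starting point for the description of the associated morphisms in \cite[\S7]{AGS}.

\section{Position of the divisors $\D_\ell$ in the nef cone}\label{position}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Corollary \ref{pattern}(1), the nef class $\D_\ell$ is nonzero, and it has degree zero on $F_{1,1,1}$ or on $F_{1,1,2}$, according as $\ell$ is even or odd. It is therefore not ample, and lies on the boundary of the nef cone. It is semiample by global generation and big by Lemma \ref{big}. Hence a sufficiently divisible multiple defines a birational morphism on $\Mbar/S_n$, which contracts the image of that F-curve.

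\smallskip
(2) Suppose that $\D_\ell=D+D'$, where $D,D'\in N$ are nef. We must show that $D$ is a multiple of $\D_\ell$. Every curve of degree zero for $\D_\ell$ has degree zero for $D$. In particular, $t_i(D)=0$ for all $i\in\{1,\ldots,g\}\setminus T_\ell$. By Lemma \ref{differences}(3), it remains to show that the vectors $(t_i(D))_{i\in T_\ell}$ and $(t_i(\D_\ell))_{i\in T_\ell}$ are proportional.

If $\ell\in\{g-1,g\}$, then $T_\ell$ has one element, and we are done.

Let $\ell\in\{1,2\}$, and let $X$ be either $\D_\ell$ or $D$. By the symmetry $t_j=t_{2g-j}$, we have $t_j(X)=0$ for every $j\not\equiv\ell\bmod 2$. So for $i\in T_\ell$ with $i>\ell$, each of the two sums in Lemma \ref{differences}(2) has just one surviving term:
\[
X\cdot F_{1,\ell+1,i-1}=t_i(X)-t_\ell(X).
\]
(The curve exists because $\ell+i\le 2g$.) For $X=\D_\ell$ this number is zero by Corollary \ref{pattern}(2). It is therefore zero for $X=D$ too. Thus both vectors are constant on $T_\ell$, and so they are proportional.
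\end{proof}

\end{document}
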